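\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\hf}[1]{(\tfrac12)_{#1}}

\begin{document}

\title[Denominators of the Spectral Action]
{Denominators of the Spectral Action for Bianchi Type-IX Cosmological Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Seeley-de Witt coefficient $a_{2n}$ in the spectral action of the Bianchi
type-IX minisuperspace is known to be a Laurent polynomial, with rational
coefficients, in the cosmic evolution factors and their derivatives. This
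rationality result is sharpened to an integrality theorem. An explicit common
denominator is found for every $n$, and each odd prime $p$ with
$p(p-1)\geq 2n$ is shown to occur in the least common denominator with exponent
exactly $\min\{\lfloor 2n/(p-1)\rfloor,\lfloor (n-2)/p\rfloor+2\}$. The odd
primes that occur are those up to $2n+1$, and the odd part of the least common
denominator is $(n/2)^n e^{5n/3+o(n)}$. The upper bound is a case of a theorem
on all operators of Laplace type. The matching lower bound comes from a
congruence for the polynomials of the Korteweg-de Vries hierarchy. A smaller
bound is proved for Robertson-Walker metrics, and it is attained by the
published terms $a_4,\dots,a_{12}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Minisuperspace models of quantum cosmology retain only the spatially homogeneous
degrees of freedom of the gravitational field. The closed isotropic model is the
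Robertson-Walker metric $dt^2+a(t)^2d\sigma^2$. Its anisotropic counterpart is
the Bianchi type-IX metric
\begin{equation}\label{metric}
g_w=W\,dt^2+\sum_{i=1}^3\frac{W}{w_i(t)^2}\,\sigma_i^2,
\qquad W=w_1(t)w_2(t)w_3(t),
\end{equation}
where the $\sigma_i$ are the standard left-invariant 1-forms on $SU(2)$.

The spectral action principle \cite{CC1} assigns to such a geometry the
functional $\mathrm{Trace}\,f(D/\Lambda)$ of its Dirac operator. The expansion
of this functional for large $\Lambda$ is governed by the Seeley-de Witt
coefficients, which are defined by
\[
\mathrm{Trace}\big(e^{-\tau D^2}\big)\sim
\tau^{-2}\sum_{n\geq0}\tau^n\int a_{2n}\,dt\qquad(\tau\to0^+).
\]
Throughout, $a_{2n}$ denotes the local coefficient before the integration in
$t$.

Chamseddine and Connes \cite{CC2} conjectured that only rational numbers appear
in these terms for Robertson-Walker metrics. Fathizadeh, Ghorbanpour and
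Khalkhali \cite{FGK} proved this, and a formula for all the terms was given in
\cite{FKM}. For the metric \eqref{metric}, Fan, Fathizadeh and Marcolli
\cite{FFM1} computed $a_0,a_2,a_4$ and proved that
\begin{equation}\label{rationality}
a_{2n}=W^{1-3n}\,Q_{2n}\big(w_i,w_i',\dots,w_i^{(2n)}\big),
\end{equation}
where $Q_{2n}$ is a polynomial with rational coefficients. They later obtained
modular forms from the $a_{2n}$ of gravitational instantons \cite{FFM2}, and
realized the $a_{2n}$ as periods of mixed Tate motives \cite{FFM3}. For general
operators of Laplace type there are closed formulas due to Polterovich
\cite{Pol1,Pol2} and Weingart \cite{Wei}. These are alternating sums with
factorial denominators, written in terms of the geodesic distance, whose Taylor
coefficients have denominators of their own. To our knowledge, none of this work
determines which denominators survive the cancellations.

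The present paper studies this question. Let $\delta_n$ be the least positive
integer such that $\delta_nQ_{2n}$ has integer coefficients, and let
$\delta_n^{\odd}$ be its odd part. With $\varphi$ denoting Euler's function, put
\begin{equation}\label{Delta}
\mu_p(n)=\sum_{q=p,p^2,\dots}\min\left\{\fl{\frac{2n}{\varphi(q)}},
\fl{\frac{n-2}{q}}+2\right\},\qquad
\Delta_n=\prod_{p\text{ odd}}p^{\mu_p(n)}.
\end{equation}
We show that $2^{7n}\Delta_nQ_{2n}$ has integer coefficients. We also show that
the exponent in $\delta_n$ of an odd prime $p$ with $p(p-1)\geq2n$ is
\emph{exactly} the term $q=p$ of this sum. As a consequence,
\[
\delta_n^{\odd}=\Delta_n\,e^{O(\sqrt n)}=(n/2)^n\,e^{5n/3+o(n)}.
\]
For the smaller odd primes the exponent is determined only to within
$2\log_p(3n)$, and for $p=2$ it is shown to lie between $n-1$ and $7n$.

In \S\ref{DiracSection} we recall the Dirac operator of \eqref{metric}. In
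\S\ref{UpperSection} we bound the denominators of the heat coefficients of any
operator of Laplace type, in any dimension, by applying the classical WKB
splitting into phase and amplitude to the heat symbol. To rule out further
cancellation we need non-vanishing results modulo $p$ for the Gelfand-Dickey
polynomials \cite{GD}. These are proved in \S\ref{KdVSection} with the help of
Jacobson's identity for $p$-th powers \cite{Jac}. The main theorem is proved in
\S\ref{MainSection}. In \S\ref{RWSection} we treat Robertson-Walker metrics and
compare our results with the terms available in the literature. The conclusions
are collected in \S\ref{ConclusionsSection}.

\section{The Dirac Operator and the Local Heat Coefficients}
\label{DiracSection}

We write $v_p$ for the $p$-adic valuation. The valuation of a polynomial is the
least valuation of its coefficients. We set $\hf{a}=(2a-1)!!/2^a$, and
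$\hf{\alpha}=\prod_\mu\hf{\alpha_\mu}$ for a multi-index $\alpha$. The
coefficient of $s^j$ in a series $G$ is denoted by $[s^j]G$. A sum over $q$
always runs over $q=p,p^2,\dots$.

An operator of Laplace type in dimension $d$ has the local form
\begin{equation}\label{Laplace}
P=-\big(g^{\mu\nu}\partial_\mu\partial_\nu+b^\mu\partial_\mu+c\big),
\end{equation}
with matrix-valued $b^\mu$ and $c$. On the diagonal, its heat kernel with
respect to the Riemannian volume has an expansion
$(4\pi\tau)^{-d/2}\sum_n e_n(x,P)\tau^n$. For the metric \eqref{metric} the
function $\tr e_n(x,D^2)$ depends only on $t$, because $SU(2)$ acts by
isometries. The integral of the volume form over $SU(2)$ is $16\pi^2W\,dt$.
Hence, in the normalization of \cite{FFM1},
\begin{equation}\label{normalization}
a_{2n}=W\tr e_n(x,D^2).
\end{equation}

In Euler angles $(\eta,\phi,\psi)$ the vector fields dual to the $\sigma_i$ are
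\[
X_1=\frac{\cos\psi}{\sin\eta}(\partial_\phi-\cos\eta\,\partial_\psi)
-\sin\psi\,\partial_\eta,\qquad
X_2=\frac{\sin\psi}{\sin\eta}(\partial_\phi-\cos\eta\,\partial_\psi)
+\cos\psi\,\partial_\eta,
\]
and $X_3=\partial_\psi$. Let $\gamma^0,\dots,\gamma^3$ be anticommuting
$4\times4$ matrices with square $-I$. The Dirac operator computed in
\cite[\S2]{FFM1} is $D=W^{-1/2}\widetilde D$, where
\begin{equation}\label{Dirac}
\widetilde D=\gamma^0\Big(\partial_t+\frac{W'}{4W}\Big)
+\sum_{i=1}^3w_i\gamma^iX_i
-\frac W4\Big(\sum_{i=1}^3w_i^{-2}\Big)\gamma^1\gamma^2\gamma^3.
\end{equation}
Thus $D^2=W^{-1}\big(\widetilde D-\frac{W'}{2W}\gamma^0\big)\widetilde D$.

Let $\mathcal R$ be the ring generated over $\Z$ by the $w_i^{\pm1}$, their
derivatives, the functions $(\sin\eta)^{\pm1},\cos\eta,\sin\psi,\cos\psi$, and
the gamma matrices. It is closed under partial differentiation. When $D^2$ is
written in the form \eqref{Laplace}, we have
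\begin{equation}\label{integral}
g^{\mu\nu},\ 4b^\mu,\ 16c\in\mathcal R.
\end{equation}
We evaluate \eqref{normalization} at $(\eta,\phi,\psi)=(\pi/2,0,0)$. At this
point $(g^{\mu\nu})=W^{-1}\mathrm{diag}(1,w_2^2,w_1^2,w_3^2)$, and the trace of
any element of $\mathcal R$ lies in $\Z[w_i^{\pm1},w_i',w_i'',\dots]$.

\section{Heat Coefficients and the Hamilton-Jacobi Equation}
\label{UpperSection}

We use the parametrix method \cite[Chapter 1]{Gil} in the form it takes once the
contour integral has been carried out. Let $\sigma(\tau,x,\zeta)$ be the power
series in $\tau$ defined by
\[
(\partial_\tau+P)\big(e^{x\cdot\zeta}\sigma\big)=0,\qquad\sigma|_{\tau=0}=I,
\]
and write $\sigma=e^{\tau g^{\mu\nu}\zeta_\mu\zeta_\nu}\,C$. Give the monomial
$\tau^N\zeta^\beta$ the weight $2N-|\beta|$. Let $C_\omega$ be the part of $C$
of weight $\omega$, evaluated at $\tau=1$. Then
\begin{equation}\label{symbol}
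e_n(x,P)=\langle C_{2n}\rangle,
\end{equation}
where $\langle\cdot\rangle$ means that we put $\zeta=\sqrt{-1}\,\xi$ and average
against the probability measure proportional to
$e^{-g^{\mu\nu}\xi_\mu\xi_\nu}d\xi$. If $g^{\mu\nu}(x)$ is diagonal, then
\begin{equation}\label{moments}
\langle\zeta^{2\alpha}\rangle=\hf{\alpha}\prod_\mu(-g^{\mu\mu})^{-\alpha_\mu},
\end{equation}
and all other monomials have average zero.

Call an expression \emph{integral} if it is a noncommutative polynomial over
$\Z$ in $\zeta$ and in $g^{\mu\nu},4b^\mu,16c$ and their partial derivatives.

\begin{lemma}\label{WKB}
There are scalar integral polynomials $\Phi_r$, homogeneous of degree $r+1$ in
$\zeta$, and polynomials $B_j$ of degree at most $j$ in $\zeta$, such that
\begin{equation}\label{expansion}
C=\sum_{j,k_2,k_3,\ldots\geq0}
\frac{\tau^N\,B_j\prod_{r\geq2}\Phi_r^{k_r}}{j!\prod_{r\geq2}k_r!\,r!^{k_r}},
\qquad N=j+\sum_{r\geq2}rk_r.
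\end{equation}
If $B_{j,\ell}$ is the part of $B_j$ of degree $\ell$, then
$4^{2j-\ell}B_{j,\ell}$ is integral.
\end{lemma}

\begin{proof}
We seek $e^{x\cdot\zeta}\sigma$ in the form $e^\Phi B$, with
$\Phi=\sum_r\Phi_r\tau^r/r!$, $B=\sum_jB_j\tau^j/j!$, $\Phi_0=x\cdot\zeta$ and
$B_0=I$. We impose the Hamilton-Jacobi equation
$\partial_\tau\Phi=g^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi$, that is,
\[
\Phi_{r+1}=\sum_{a=0}^r\binom ra g^{\mu\nu}\,
\partial_\mu\Phi_a\,\partial_\nu\Phi_{r-a}.
\]
This gives $\Phi_1=g^{\mu\nu}\zeta_\mu\zeta_\nu$ and the assertions on $\Phi_r$
for $r\geq1$. The heat equation then becomes
\[
B_{j+1}=-PB_j+\sum_{a=0}^j\binom ja
\Big(2g^{\mu\nu}(\partial_\mu\Phi_a)\partial_\nu
+g^{\mu\nu}(\partial_\mu\partial_\nu\Phi_a)
+b^\mu(\partial_\mu\Phi_a)\Big)B_{j-a}.
\]
By induction $\deg B_j\leq j$. The first term on the right raises $2j-\ell$ by
$2$ and introduces a denominator dividing $16$. The term with index $a$ raises
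$2j-\ell$ by $a+1$ and introduces a denominator dividing $4$. This proves the
last assertion. Expanding $C=B\exp\sum_{r\geq2}\Phi_r\tau^r/r!$ gives
\eqref{expansion}.
\end{proof}

The factor $\tau^r\Phi_r$ has weight $r-1$, and every term of $\tau^jB_j$ has
weight at least $j$. Thus the terms of \eqref{expansion} of weight at most $2n$
satisfy
\begin{equation}\label{weight}
j+\sum_{r\geq2}(r-1)k_r\leq2n.
\end{equation}
The next lemma shows that the moments \eqref{moments} cancel a large part of the
factorials.

\begin{lemma}\label{count}
Let $p$ be an odd prime, assume \eqref{weight}, and let
$\alpha\in\Z_{\geq0}^d$. Then
\[
v_p\left(\frac{j!\prod_rk_r!\,r!^{k_r}}{\hf{\alpha}}\right)\leq
\sum_q\min\left\{\fl{\frac{2n}{\varphi(q)}},
\fl{\frac{N-|\alpha|+d(q-1)/2}{q}}\right\}.
\]
\end{lemma}

\begin{proof}
Put $N'=j+\sum_{r<p}k_r+\sum_{r\geq p}rk_r$. The number $r!$ is prime to $p$ for
$r<p$, and $k!\,r!^k$ divides $(rk)!$. So the numerator has valuation at most
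$v_p(N'!)=\sum_q\lfloor N'/q\rfloor$. Clearly $N'\leq N$. Since
$r\leq\frac p{p-1}(r-1)$ for $r\geq p$, the inequality \eqref{weight} also gives
\begin{equation}\label{Nprime}
N'\leq\frac{2np}{p-1},
\end{equation}
with equality only if $j=0$ and $k_r=0$ for all $r\neq p$.

Let $o_q(a)$ be the number of odd multiples of $q$ in $[1,2a-1]$. Then
\begin{equation}\label{oddmultiples}
v_p\big(\hf{a}\big)=\sum_qo_q(a),\qquad
o_q(a)=\fl{\frac{a+(q-1)/2}{q}}\geq\frac{a-(q-1)/2}{q}.
\end{equation}
The valuation in the statement is therefore at most the sum over $q$ of the
integers $\lfloor N'/q\rfloor-\sum_\mu o_q(\alpha_\mu)$. Each of them is at most
$2n/\varphi(q)$ by \eqref{Nprime}, and at most $(N-|\alpha|+d(q-1)/2)/q$ by
\eqref{oddmultiples}.
\end{proof}

\begin{theorem}\label{universal}
Let $P$ be an operator of Laplace type in dimension $d$, and let
$g^{\mu\nu}(x)$ be diagonal. Then $e_n(x,P)$ is a universal noncommutative
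polynomial over $\mathbb Q$ in the $1/g^{\mu\mu}(x)$ and in the values at $x$ of
$g^{\mu\nu},4b^\mu,16c$ and their partial derivatives. In the denominators of
its coefficients, the exponent of $2$ is at most $7n$, and the exponent of an
odd prime $p$ is at most
\[
\sum_q\min\left\{\fl{\frac{2n}{\varphi(q)}},
\fl{\frac{n+d(q-1)/2}{q}}\right\}.
\]
\end{theorem}

\begin{proof}
Insert \eqref{expansion} and \eqref{moments} in \eqref{symbol}. A monomial
$\tau^N\zeta^{2\alpha}$ of weight $2n$ has $N-|\alpha|=n$, so Lemma \ref{count}
settles the odd primes.

For the prime $2$, consider a term containing $B_{j,\ell}$ and put
$\omega=2j-\ell$. Then $j\leq\omega$ and $\sum(r-1)k_r=2n-\omega$, whence
$N\leq4n-\omega$. The factor $B_{j,\ell}$ contributes at most $2\omega$ to the
exponent of $2$. The product of factorials divides $N!$ and contributes at most
$N$. The moment contributes $N-n$. The total is at most $7n$.
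\end{proof}

\begin{corollary}\label{upper}
For $n\geq1$, the number $\delta_n$ divides $2^{7n}\Delta_n$. If $p$ is an odd
prime with $p(p-1)\geq2n$, then
\[
v_p(\delta_n)\leq\min\left\{\fl{\frac{2n}{p-1}},\fl{\frac{n-2}{p}}+2\right\}.
\]
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{universal} with $d=4$, together
with \eqref{normalization} and \eqref{integral}. It contains the second when
$p(p-1)>2n$.

Let $2n=p(p-1)$ and $p=2h+1$, so that the claimed bound is $h+1$. In the proof
of Lemma \ref{count}, a power $q>p$ can contribute positively only if
$N'\geq p^2$. This forces equality in \eqref{Nprime}. So the only term to be
examined is $\langle\Phi_p^p\rangle/p!^{p+1}$, whose even monomials
$\zeta^{2\alpha}$ have $|\alpha|=p(h+1)$. If $p$ divides every $\alpha_\mu$,
then $v_p(\hf{\alpha})\geq h+1$. Otherwise the coefficient of $\zeta^{2\alpha}$
in $\Phi_p^p$ is divisible by $p$, while \eqref{oddmultiples} gives
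$v_p(\hf{\alpha})\geq h+1-4h/p>h-1$. In both cases the term has valuation at
least $(h+1)-(p+1)=-(h+1)$.
\end{proof}

\section{Gelfand-Dickey Polynomials Modulo a Prime}
\label{KdVSection}

Let $\partial=d/ds$ and $L=\partial^2+u$. The Gelfand-Dickey polynomials are
\[
\rho_k=\res L^{k-1/2},\qquad
\rho_0=1,\quad\rho_1=\frac u2,\quad\rho_2=\frac{u''+3u^2}{8},\quad\dots,
\]
where $\res$ is the coefficient of $\partial^{-1}$ in a formal
pseudodifferential operator. A monic operator of even order has a unique monic
square root, and computing it requires only divisions by $2$. So $\rho_k$ has
coefficients in $\Z[\frac12]$, even for a matrix-valued $u$. In that generality
one has the classical identity \cite{GD,AS}
\begin{equation}\label{oneD}
e_k(s,-L)=\rho_k/\hf{k}.
\end{equation}
To check the normalization, put $\chi_N=(2\zeta\partial+L)^N1$. Then
$C=\sum_N\tau^N\chi_N/N!$, and $L^\lambda$ has the symbol
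$\sum_N\binom\lambda N\chi_N\zeta^{2\lambda-2N}$. The monomial $\zeta^{2a}$ in
$\chi_{k+a}$ contributes $(-1)^a\hf{a}/(k+a)!$ to $e_k$. It contributes
$\binom{k-1/2}{k+a}$ to $\rho_k$, which is $\hf{k}$ times as much.

In the rest of this section $u$ is scalar. We use the following standard facts
\cite{GD,Dic}. The polynomial $\rho_k$ is homogeneous of weight $2k$, where
$u^{(i)}$ has weight $i+2$. For $k\geq1$,
\begin{equation}\label{facts}
\rho_k=2^{1-2k}u^{(2k-2)}+\text{nonlinear terms},\qquad
\frac{\partial\rho_k}{\partial u}=(k-\tfrac12)\rho_{k-1}.
\end{equation}
Finally, the flow generated by $\rho_k'$ commutes with the Korteweg-de Vries
flow $\dot u=u'''+6uu'$. After one integration in $s$, this says that
\begin{equation}\label{commute}
\dot\rho_k=\rho_k'''+6u\rho_k'.
\end{equation}

Let $\rho_{k,m}(x_1,\dots,x_m)$ be the coefficient of
$\epsilon_1\cdots\epsilon_m$ in $\rho_k$, evaluated on
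$u=\sum_j\epsilon_je^{x_js}$ at $s=0$. Thus the coefficient of
$x_1^{i_1}\cdots x_m^{i_m}$ in $\rho_{k,m}$ is the value at the origin of
$\partial^m\rho_k/\partial u^{(i_1)}\cdots\partial u^{(i_m)}$. We want to bound
$v_p(\rho_{k,m})$ from above. The first lemma allows us to increase $m$.

\begin{lemma}\label{monotone}
For $m\geq2$ and every odd prime $p$ we have
$v_p(\rho_{k,m-1})\leq v_p(\rho_{k,m})$.
\end{lemma}

\begin{proof}
Put $X=\sum_ix_i$. Taking the coefficient of $\epsilon_1\cdots\epsilon_m$ in
\eqref{commute} gives
\begin{align*}
\tfrac13\Big(X^3-\sum_ix_i^3\Big)\rho_{k,m}
={}&2\sum_{i<j}(x_i+x_j)\,
\rho_{k,m-1}\big(x_i+x_j,(x_l)_{l\neq i,j}\big)\\
&-2\sum_i(X-x_i)\,\rho_{k,m-1}\big((x_l)_{l\neq i}\big).
\end{align*}
The factor multiplying $\rho_{k,m}$ has integer coefficients, and its
coefficient of $x_1^2x_2$ is $1$. The assertion follows from Gauss's lemma.
\end{proof}

Fix a prime $p=2h+1$. Since $\binom{p-1}{i}\equiv(-1)^i \pmod p$, any two
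elements of a ring satisfy Jacobson's identity \cite[\S V.7]{Jac},
\begin{equation}\label{Jacobson}
\sum_{i=0}^{p-1}A^iYA^{p-1-i}\equiv\ad_A^{p-1}(Y)\pmod p.
\end{equation}
We say that a term $u^{(i_1)}\cdots u^{(i_j)}\partial^a$ has degree $j$, order
$a$, and $i_1+\dots+i_j$ derivatives. In every term of $L^p$,
\begin{equation}\label{homogeneity}
2\cdot\text{degree}+\text{order}+\text{number of derivatives}=2p.
\end{equation}
The notation $|_{u=0}$ means that $u$ is set to zero while $u',u'',\dots$ are
kept. Let $z$ be the part of $L^p|_{u=0}$ of degree $h+1$ and order $0$. It has
$2h$ derivatives, so it is a polynomial in the $u_j=u^{(j)}/j!$ with
$1\leq j\leq h$.

\begin{lemma}\label{power}
Modulo $p$, every term of $L^p-\partial^{2p}-u^p$ has at least $2h$ derivatives.
Moreover,
\begin{equation}\label{z}
z\equiv2(-1)^{h+1}\,[s^{h-1}]\,(u_1+u_2s+u_3s^2+\cdots)^{h+1}\pmod p.
\end{equation}
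\end{lemma}

\begin{proof}
The derivation that multiplies each term by its degree sends $L^p$ to
$\sum_iL^iuL^{p-1-i}\equiv\ad_L^{2h}(u)$. Each commutator adds at least one
derivative, and the degrees $1,\dots,p-1$ are invertible modulo $p$. This proves
the first assertion.

The terms of $\ad_L^{2h}(u)$ with exactly $2h$ derivatives are obtained by
replacing $\ad_L$ with the vector field $2\zeta\partial_s-u'\partial_\zeta$
acting on symbols. Let $u(s)=\sum_{j=1}^hu_js^j$, and let
$(s(\theta),\zeta(\theta))$ be the trajectory of this field that starts at
$(0,0)$. Then
\[
(h+1)z\equiv(p-1)!\,[\theta^{p-1}]\,u(s(\theta)).
\]
Both sides of \eqref{z} are homogeneous of degree $h+1$, so we may assume that
$u=-sG(s)$ with $G(0)=1$. Along the trajectory $\zeta^2+u=0$. With $s=y^2$ we
find $d\theta=G(y^2)^{-1/2}dy$. Hence $\theta=y\,\Gamma(y)$, where $\Gamma(0)=1$
and the coefficients of $\Gamma$ in degrees below $p-1$ are $p$-integral. In
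these degrees $\Gamma^{-p}\equiv1$ and $G^{p/2}\equiv1$ modulo $p$. Changing
variables in the residue of $u\,\theta^{-p}d\theta$, we get
\[
[\theta^{p-1}]\,u=-[y^{p-3}]\,G(y^2)^{1/2}\,\Gamma(y)^{-p}
\equiv-[s^{h-1}]\,G^{1/2}\equiv-[s^{h-1}]\,G^{h+1}.
\]
Now \eqref{z} follows from $(p-1)!\equiv-1$ and $2(h+1)\equiv1$.
\end{proof}

\begin{lemma}\label{congruence}
Let $1\leq r<F\leq h+1$, $k=Fp-h$ and $K=(2F-2r-1)p-1$. The part of degree
$r(h+1)$ of $(\partial\rho_k/\partial u^{(K)})|_{u=0}$ is congruent to
\[
2^{-K-1}\binom{F-1/2}{r}z^r
\]
modulo $p$ if $2F-1<p$, and modulo $p^2$ if $2F-1=p$.
\end{lemma}

\begin{proof}
Replace $u$ by $u+\epsilon f$, where $\epsilon^2=0$ and $f$ is a new
differential indeterminate. We take coefficients in the ring generated over
$\Z_{(p)}$ by $\epsilon$, the $f^{(i)}$, the $u^{(i)}$ and the divided powers
$u^j/j!$. This ring is stable under $\partial$, the substitution $|_{u=0}$ is
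defined on it, and $(u+\epsilon f)^p\equiv0\pmod p$ holds in it. Degrees and
derivatives now count the factors $f^{(i)}$ as well.

Put $M=(\partial^2+u+\epsilon f)^{p/2}$. Since $2k-1=(2F-1)p$, we have
$\rho_k[u+\epsilon f]=\res M^{2F-1}$. Call a monomial of this residue
\emph{relevant} if it is $\epsilon f^{(K)}$ times a monomial of degree $r(h+1)$
in $u',u'',\dots$. By homogeneity the latter factor has exactly $2rh$
derivatives. We must compute the sum of the relevant terms.

\smallskip
\emph{Step 1.} From $M^2=(\partial^2+u+\epsilon f)^p$ delete every term that
contains some $u^{(i)}$, $i\geq0$, and has fewer than $2h$ derivatives. Write
the result as $\partial^{2p}+E$. By Lemma \ref{power} and \eqref{homogeneity}:
\begin{enumerate}
\item $\partial^{2p}+E\equiv M^2\pmod p$, and modulo $p$ every term of $E$ has
at least $2h$ derivatives;
\item every term of $E$ has degree at most $h+1$, and every term without $f$ has
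at least $2h$ derivatives;
\item the terms of $\partial^{2p}+E$ that contain no $u^{(i)}$ add up to
$(\partial^2+\epsilon f)^p$.
\end{enumerate}
Let $M_0$ be the monic square root of $\partial^{2p}+E$. By (1) we have
$M=M_0+pY$ for some $Y$, so $M^{2F-1}\equiv M_0^{2F-1}\pmod p$.

If $2F-1=p$, then \eqref{Jacobson} gives
\[
M^p\equiv M_0^p+p\,\ad_{M_0}^{p-1}(Y)\pmod{p^2}.
\]
Modulo $p$, the commutator with $\partial^p$ differentiates each coefficient $p$
times, and every term of $M_0-\partial^p$ has at least $p-1$ derivatives. So
$\ad_{M_0}$ adds at least $p$ derivatives modulo $p$, and $\ad_{M_0}^{p-1}$ adds
at least $p(p-1)$. A relevant monomial has only
$K+2rh=p^2-1-r(p+1)<p(p-1)$ derivatives. In both cases, therefore, we may
replace $M$ by $M_0$.

\smallskip
\emph{Step 2.} The residue of $M_0^{2F-1}$ is a universal polynomial in the
coefficients of $E$ and their derivatives. Suppose that a product of $j$ such
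factors yields a relevant monomial. Exactly one factor supplies $f$. By (2), the
others supply at least $2h(j-1)$ derivatives, so $j\leq r+1$. Also by (2),
$r(h+1)+1\leq j(h+1)$, so $j=r+1$.

The $r$ factors without $f$ then use up all $2rh$ derivatives that fall on $u$.
A relevant monomial has no undifferentiated $u$, so the factor that supplies $f$
supplies no $u^{(i)}$ at all. Consequently each of the other factors has degree
$h+1$ and exactly $2h$ derivatives. Such a factor is the undifferentiated
coefficient of $\partial^0$ in $E$, and its contribution is $z$.

By (3), the relevant terms thus add up to the term in $\epsilon z^r$ of the
residue of
\[
\big((\partial^2+\epsilon f)^p+z\big)^{F-1/2}
=\sum_{i\geq0}\binom{F-1/2}{i}z^i\,(\partial^2+\epsilon f)^{p(F-i-1/2)},
\]
in which $z$ is treated as a constant. By \eqref{facts} this term is
$\binom{F-1/2}{r}z^r\,2^{-K-1}\epsilon f^{(K)}$.
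\end{proof}

For example, take $p=3$, $F=2$ and $r=1$, so that $z=2u'^2$. The lemma says that
the coefficient of $u'^2u''$ in $\rho_5$ is congruent to $3/8$ modulo $9$. Its
classical value is $462/2^9=3/8+135/256$.

\begin{theorem}\label{nonvanishing}
Let $p=2h+1$ be prime, $2\leq F\leq h+1$ and $k=Fp-h$. If
\[
2\leq m\leq\min\{3h,\ (F-1)(h+1)+1\},
\]
then $v_p(\rho_{k,m})\leq v_p(2F-1)$.
\end{theorem}

\begin{proof}
Let $r=\lceil(m-1)/(h+1)\rceil$, so that $1\leq r\leq\min\{3,F-1\}$. We first
show that $z^r$ contains a monomial whose coefficient is prime to $p$ and whose
exponents are all less than $p$. By \eqref{z}, the monomials of $z$ that involve
only $u_1,u_2,u_3$ are
\[
u_1^{c+2}u_2^{h-1-2c}u_3^c,\qquad0\leq c\leq(h-1)/2,
\]
and their coefficients are prime to $p$ because $h+1<p$. For the least and the
greatest value of $c$, the $r$-th power of this monomial occurs in $z^r$ with a
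coefficient prime to $p$.

If $r\leq2$, take $c=0$. The exponents $2r$ and $r(h-1)$ are less than $p$,
since $r\leq h$. If $r=3$, then $3h\geq m\geq2h+4$, so $p\geq11$. For $p\geq13$
take $c=\lfloor(h-1)/2\rfloor$. The largest exponent is $3(c+2)$. It equals $12$
for $p=13$ and $15$ for $p=17$, and it is at most $3(h+3)/2\leq2h$ for
$h\geq9$. For $p=11$, the part of $z$ in $u_1,u_2,u_3$ is congruent to a unit
times $u_1^2(u_2^4+4u_1u_2^2u_3+u_1^2u_3^2)$. The cube of this polynomial
contains $u_1^{10}u_2^4u_3^4$ with coefficient $51$, which is prime to $11$.

Next, $\binom{F-1/2}{r}=(2F-1)(2F-3)\cdots(2F-2r+1)/(2^rr!)$ has valuation
$v_p(2F-1)$. By Lemma \ref{congruence}, the monomial just found occurs in
$\partial\rho_k/\partial u^{(K)}$ with a coefficient of this valuation. The
corresponding coefficient of $\rho_{k,r(h+1)+1}$ is obtained by multiplying by
the factorials of the exponents, which are prime to $p$. Since
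$m\leq r(h+1)+1$, Lemma \ref{monotone} completes the proof.
\end{proof}

\section{Denominators of the Spectral Action for Bianchi Type-IX Metrics}
\label{MainSection}

The lower bounds come from the part of $a_{2n}$ that survives when the spatial
sections become flat. Consider a Bianchi type-I metric
\[
ds^2+\sum_{i=1}^3U_i(s)^{-1}dy_i^2,\qquad U_i(0)=1.
\]
Let $A_n$ be the value at $s=0$ of $\tr e_n$ for the square of its Dirac
operator.

\begin{lemma}\label{flat}
The quantity $\delta_nA_n$ is a polynomial over $\Z[\frac12]$ in the derivatives
$U_i^{(j)}(0)$, $j\geq1$. Moreover,
\begin{equation}\label{An}
A_n=\sum_{\beta\in\Z_{\geq0}^3}\frac{\hf{\beta}}{\hf{n+|\beta|}}\,
[\xi^{2\beta}]\,\tr\rho_{n+|\beta|}[u]\Big|_{s=0},
\end{equation}
where
\begin{equation}\label{potential}
u=-\sum_{i=1}^3(U_i-1)\,\xi_i^2
-\sqrt{-1}\sum_{i=1}^3\big(U_i^{1/2}\big)'\,\xi_i\,\gamma^0\gamma^i.
\end{equation}
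\end{lemma}

\begin{proof}
Put $\phi=\kappa y_1$, $\eta=\pi/2+\kappa y_2$ and $\psi=\kappa y_3$. As
$\kappa\to0$,
\[
\kappa^{-3}g_{\kappa w}=W\,dt^2+\sum_i\frac W{w_i^2}(\sigma_i/\kappa)^2
\ \longrightarrow\ W\,dt^2+\sum_i\frac W{w_i^2}\,dy_i^2
\]
locally with all derivatives. Rescaling a metric by $\kappa^{-3}$ multiplies
$\tr e_n$ by $\kappa^{3n}$. So $\tr e_n$ of the limit metric is the homogeneous
component of degree $-3n$ of the Laurent polynomial $a_{2n}/W$, where every
$w_i^{(j)}$ has degree one. Its coefficients are among those of $Q_{2n}$. The
limit metric takes the required form under the substitution
\[
w_i=\Big(\frac{U_i}{U_1U_2U_3}\Big)^{1/2},\qquad
\frac d{dt}=(U_1U_2U_3)^{-1/2}\frac d{ds}.
\]
This substitution introduces only powers of $2$ as denominators, which proves
the first assertion.

The last term of \eqref{Dirac} disappears in the limit. Conjugation by $W^{1/4}$
does not change the diagonal of the heat kernel, and it turns the Dirac operator
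into $\gamma^0\partial_s+\sum_iU_i^{1/2}\gamma^i\partial_{y_i}$. On spinors of
spatial momentum $\xi$, the square of this operator is
$|\xi|^2-(\partial_s^2+u)$. In \eqref{symbol} we first average over the momentum
dual to $s$. By \eqref{oneD}, this turns $C$ at $s=0$ into
$\sum_k\tau^k\rho_k[u]/\hf{k}$. Averaging the part of weight $2n$ over $\xi$
gives \eqref{An}.
\end{proof}

We can now state and prove the main result. Recall that $\Delta_n$ is defined in
\eqref{Delta}.

\begin{theorem}\label{main}
Let $n\geq1$, and let $\delta_n$ be the least common denominator of the
coefficients of the term $a_{2n}$ in the expansion of the spectral action for
the Bianchi type-IX metric.
\begin{enumerate}
\item[(a)] The number $\delta_n$ is a multiple of $2^{n-1}(2n+1)!!$ and a
divisor of $2^{7n}\Delta_n$. In particular, an odd prime divides $\delta_n$ if
and only if it is at most $2n+1$.
\item[(b)] For every odd prime $p$ with $p(p-1)\geq2n$,
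\[
v_p(\delta_n)=\min\left\{\fl{\frac{2n}{p-1}},\ \fl{\frac{n-2}{p}}+2\right\}.
\]
\item[(c)] For every odd prime $p$ we have
$0\leq\mu_p(n)-v_p(\delta_n)\leq2\log_p(3n)$. As $n\to\infty$,
\[
\delta_n^{\odd}=\Delta_n\,e^{O(\sqrt n)}=(n/2)^n\,e^{5n/3+o(n)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The upper bound is Corollary \ref{upper}. The matrices $\gamma^0\gamma^i$
are traceless, so by \eqref{An} and \eqref{facts} the linear part of $A_n$ is
\[
-4\cdot\frac{1/2}{\hf{n+1}}\cdot2^{-2n-1}\sum_iU_i^{(2n)}(0)
=-\frac{\sum_iU_i^{(2n)}(0)}{2^{n-1}(2n+1)!!}.
\]
We have $U_1U_2U_3=1/W$. Hence the derivative with respect to $w_1^{(2n)}$, at
$w_i\equiv1$, of the homogeneous component found in the proof of Lemma
\ref{flat} equals
\begin{equation}\label{top}
\frac1{2^{n-1}(2n+1)!!}.
\end{equation}
This number becomes an integer when multiplied by $\delta_n$. The last assertion
of (a) follows because $\mu_p(n)=0$ for $p>2n+1$.

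\smallskip
(b) Let $p=2h+1$ and let $F$ be the minimum in the statement. By Corollary
\ref{upper} it remains to prove that $p^F$ divides $\delta_n$, and we may assume
$F\geq1$. Since $n\leq ph$, we have $F\leq h+1$. Put
\[
k=Fp-h,\qquad m=k-n,\qquad\text{so that}\quad2k-1=(2F-1)p\leq p^2.
\]
The definition of $F$ gives $Fp\leq n+4h$ and $Fh\leq n$. These inequalities say
that $m\leq3h$ and $m\leq(F-1)(h+1)+1$. If $m\leq1$, then $(2F-1)p\leq2n+1$, so
$p^F$ divides $(2n+1)!!$ and (a) applies.

Suppose that $m\geq2$. Then $F\geq2$, and Theorem \ref{nonvanishing} gives
$v_p(\rho_{k,m})\leq v_p(2F-1)$. Because $m\leq3h$, we can split
$\{1,\dots,m\}$ into sets $J_1,J_2,J_3$ of sizes $\alpha_i\leq h$, one for each
spatial direction. Then $\hf{\alpha}$ is a $p$-adic unit. Take
\[
U_i(s)=1+\sum_{j\in J_i}\epsilon_j\,(e^{x_js}-1),
\]
and let $T(x_1,\dots,x_m)$ be the coefficient of $\epsilon_1\cdots\epsilon_m$ in
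$A_n$. By Lemma \ref{flat}, $\delta_nT$ has coefficients in $\Z[\frac12]$. It is
thus enough to show that $v_p(T)\leq-F$.

In the first sum of \eqref{potential}, the degree in $\xi$ is twice the degree
in $\epsilon$. In the second sum it is less than that. So only $|\beta|\leq m$
contributes to $T$ in \eqref{An}. The terms with $|\beta|<m$ have valuation at
least
\[
-v_p\big((2k-3)!!\big)=-(F-1).
\]
The terms with $|\beta|=m$ involve only the first, scalar, sum of
\eqref{potential}, and they have $\beta=\alpha$. Their total is
\[
4(-1)^m\,\frac{\hf{\alpha}}{\hf{k}}
\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\,
\rho_{k,m}\big|_{x_j=0\text{ for }j\in I}.
\]
By the second identity in \eqref{facts}, each summand with $I\neq\emptyset$ has
valuation at least $v_p(2k-1)=v_p(2F-1)+1$. The sum over $I$ therefore has
valuation at most $v_p(2F-1)$. Since $v_p(\hf{k})=F+v_p(2F-1)$, the total has
valuation at most $-F$. The terms with $|\beta|<m$ cannot cancel it, so
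$v_p(T)\leq-F$.

\smallskip
(c) By (a) and \eqref{oddmultiples},
$v_p(\delta_n)\geq\sum_q\lfloor n/q\rfloor$. Only the $q$ with
$\varphi(q)\leq2n$ contribute to $\mu_p(n)$, and they satisfy $q\leq3n$. Each
contributes at most $\lfloor n/q\rfloor+2$. This proves the inequalities. By
(b), $\mu_p(n)=v_p(\delta_n)$ for $p\geq\sqrt{2n}+1$. There are
$O(\sqrt n/\log n)$ smaller primes, so
$\log(\Delta_n/\delta_n^{\odd})=O(\sqrt n)$.

For $n\geq2$ write $\mu_p(n)=v_p((n-2)!)+\sum_q\nu_q$, where
\[
\nu_q=\min\left\{2,\ \fl{\frac{2n}{\varphi(q)}}-\fl{\frac{n-2}q}\right\}
\in\{0,1,2\}.
\]
The proper prime powers $q\leq3n$ contribute $O(\sqrt n)$ to $\log\Delta_n$
through the $\nu_q$. If $p\leq2n/3+1$, then
$\lfloor2n/(p-1)\rfloor\geq\max\{3,2\lfloor(n-2)/p\rfloor\}$, so $\nu_p=2$. If
$2n/3+1<p\leq2n+1$ and $|p-n|>1$, then $\nu_p=1$. If $p>2n+1$, then $\nu_p=0$.
With $\vartheta(x)=\sum_{p\leq x}\log p$, we obtain
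\[
\log\Delta_n=\log(n-2)!-n\log2+\vartheta(2n)+\vartheta(2n/3)+O(\sqrt n).
\]
By Stirling's formula and the prime number theorem, this equals
$n\log(n/2)+\frac53n+o(n)$.
\end{proof}

The equality $v_p(\delta_n)=\mu_p(n)$ thus holds for all $n<p(p-1)/2$. This
interval cannot be lengthened: at $n=p(p-1)/2$, part (b) gives
$v_p(\delta_n)=\mu_p(n)-1$.

The statements about odd primes also hold for the conformally rescaled metrics
$\Omega(t)g_w$, which are used in \cite{FFM2} to describe gravitational
instantons. Their Dirac operator is $\Omega^{-5/4}D\,\Omega^{3/4}$, so the proof
of Corollary \ref{upper} applies once $\Omega^{\pm1}$ and its derivatives are
adjoined to $\mathcal R$. Setting $\Omega=1$ gives the lower bounds.

\section{Robertson-Walker Metrics, Anisotropy, and the Known Terms}
\label{RWSection}

The expressions for $a_2$ and $a_4$ in \cite{FFM1} have least common
denominators $6$ and $360$. Theorem \ref{main} gives the odd parts $3$ and $45$,
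in agreement with them. The numbers \eqref{top} are $1/3$ and $1/30$, which are
the published coefficients of the highest derivatives. For the next two terms
the theorem gives
\[
\delta_3^{\odd}=3^2\cdot5\cdot7,\qquad\delta_4^{\odd}=3^3\cdot5^2\cdot7,
\]
without any computation of $a_6$ or $a_8$. Here the exponent of $3$ in
$\delta_4$ comes from (a), since $v_3(9!!)=\mu_3(4)=3$.

The proof of Theorem \ref{main}(b) uses three independent evolution factors. The
following result shows that the denominators are indeed smaller in the isotropic
case.

\begin{theorem}\label{RW}
Let $n\geq2$ and let $p$ be an odd prime. In the denominators of the term
$a_{2n}$ for the metric $dt^2+a(t)^2d\sigma^2$, the exponent of $p$ is at most
\[
v_p\big((n-2)!\big)+\#\{i\geq1:\varphi(p^i)\leq2n\}.
\]
\end{theorem}

\begin{proof}
Put $H_y=-\partial_t^2+y^2a^{-2}+y\,(a^{-1})'$. By \cite{CC2} and
\cite[\S3.1]{FKM}, the series $\sum_na_{2n}\tau^{n-2}$ is the asymptotic
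expansion of
\[
2\int_{\mathbb R}\big(y^2-\tfrac14\big)\,e^{-\tau H_y}(t,t)\,dy.
\]
The family $H_y$ is the Fourier transform in $x^2$ of the two-dimensional
operator of Laplace type
$P=-\partial_t^2-a^{-2}\partial_2^2-\sqrt{-1}\,(a^{-1})'\partial_2$. In the
notation of \S\ref{UpperSection}, applied to $P$, we therefore have
\[
a_{2n}=-a\,\big\langle\zeta_2^2\,C_{2n}+\tfrac14C_{2n-2}\big\rangle.
\]
Every term satisfies \eqref{weight} and has $N-|\alpha|=n-1$. By Lemma
\ref{count} with $d=2$, the exponent of $p$ is at most
$\sum_q\min\{\lfloor2n/\varphi(q)\rfloor,\lfloor(n-2)/q\rfloor+1\}$, which
implies the assertion.
\end{proof}

The table compares this bound with the terms computed in \cite{CC2,FGK}. In each
case the bound equals the odd part of the published denominator.
\[
\begin{array}{l|ccccc}
 & a_4&a_6&a_8&a_{10}&a_{12}\\ \hline
\text{Theorem \ref{RW}}&15&315&315&10395&135135\\
\text{published}&2^3\cdot15&2^4\cdot315&2^5\cdot315&2^6\cdot10395&2^7\cdot135135
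\end{array}
\]
By the prime number theorem, the bound of Theorem \ref{RW} has size
$(n/2)^ne^{n+o(n)}$. In view of Theorem \ref{main}(c), anisotropy enlarges the
odd part of the denominator by a factor of at least $e^{2n/3+o(n)}$.

\section{Conclusions}\label{ConclusionsSection}

We have strengthened the rationality theorem of \cite{FFM1} to an integrality
theorem. The term $a_{2n}$ of the spectral action for the Bianchi type-IX metric
has integer coefficients after multiplication by $2^{7n}\Delta_n$. The exponent
of every odd prime with $p(p-1)\geq2n$ in its least common denominator is given
by a closed formula. This determines the odd part of the denominator up to a
factor $e^{O(\sqrt n)}$, out of a total size $(n/2)^ne^{5n/3+o(n)}$.

The upper bound makes no use of symmetry and holds for all operators of Laplace
type. The lower bound shows that, at the primes with $p(p-1)>2n$, this
minisuperspace already has denominators as large as those of the general
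operator of Laplace type in dimension four. We have not determined the exact
exponent of $2$, nor in general that of the odd primes with $p(p-1)<2n$.

\end{document}
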